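\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^\eps}
\newcommand{\Om}{\Omega}
\newcommand{\OT}{\Omega_i^T}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sign}{sign}

\title{Two-phase flows with capillarity depending only on space:\\
a short proof of convergence to the optimal entropy solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two immiscible phases flow through a one-dimensional medium made of two rocks.
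Canc\`es proved that if the capillary pressure tends to a constant in each rock,
and its jump acts in the direction of buoyancy, then the saturation converges to
the optimal entropy solution of a conservation law with discontinuous flux. We
give a shorter proof. Once the energy of the parabolic problem is centered at the
minimum point of the flux function, the energy flux is a strictly increasing
function of the saturation. A time average of the energy identity then turns
equicontinuity in time into strong compactness. The argument applies directly to
bounded data. It needs no $BV$ bound on the solutions, no genuine nonlinearity,
no Young measures, and no existence theorem for the limit problem.
\end{abstract}

\section{Setting of the problem}

When oil and water move through layered ground, capillarity is often negligible
inside each layer, yet it decides what happens where two layers meet. Canc\`es
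\cite{Can10} made this precise in one dimension, for a capillary pressure that
tends to a piecewise constant function of space. We reprove his main result,
\cite[Theorem 3.4]{Can10} (numbers refer to the arXiv version).

\subsection{the model with two rocks}

The rocks occupy $\Om_1=(-\infty,0)$ and $\Om_2=(0,\infty)$. Fix $T>0$ and put
$\OT=\Om_i\times(0,T)$. Conservation of volume and Darcy's law give, for the
saturation $u\in[0,1]$,
\[
\partial_t u+\partial_x\big(f_i(u)-\lambda_i(u)\,\partial_x\pi_i(u)\big)=0
\quad\text{in }\OT ,
\]
where $\pi_i$ is the capillary pressure. As in \cite{Can10}, the functions $f_i$
and $\lambda_i$ are Lipschitz continuous on $[0,1]$, and
\begin{gather}
f_i(0)=0,\qquad f_i(1)=q\ge0,\qquad \lambda_i(0)=\lambda_i(1)=0,\qquad
\lambda_i>0\text{ on }(0,1),\label{H1}\\
\text{for some $b_i\in[0,1)$, $f_i$ decreases strictly on $[0,b_i]$ and
increases strictly on $[b_i,1]$.}\label{H2}
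\end{gather}
We do not need the further assumption of \cite{Can10} that $f_i$ is affine on no
interval. Set
\[
\varphi_i(u)=\int_0^u\lambda_i(z)\,dz,\qquad
F_i(u,v)=\sign(u-v)\big(f_i(u)-f_i(v)\big).
\]
Each $\varphi_i$ is strictly increasing. We write $L$ for a Lipschitz constant
common to the $f_i$ and $\varphi_i$, and $\Dd^+$ for nonnegative test functions.
In a formula written on all of $\R$, the index $i$ is that of the half-line
containing $x$.

\subsection{the limit problem and its optimal entropy solution}

Without capillarity the equation is $\partial_tu+\partial_xf_i(u)=0$. Kru\v{z}kov's
inequalities in each rock do not determine its solution, and a condition at $x=0$
has to be chosen \cite{AMV05}. The \emph{optimal} one \cite{Kaa99,AJV04,AMV05} can
be expressed by comparison with a single steady state, following
\cite{AP05,BKT09}. Let
\[
m=\max\{f_1(b_1),f_2(b_2)\}\le 0 .
\]
There are unique $\kappa_1\in[0,b_1]$ and $\kappa_2\in[b_2,1]$ with
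$f_i(\kappa_i)=m$, and $\kappa_i=b_i$ for at least one $i$. The function $\kappa$
equal to $\kappa_i$ on $\Om_i$ is the state $\kappa_{\rm opt}$ of \cite{Can10}.

\begin{definition}[optimal entropy solution]\label{def:ent}
Let $u_0:\R\to[0,1]$ be measurable. A measurable $u:\R\times(0,T)\to[0,1]$ is an
optimal entropy solution with datum $u_0$ if
\begin{equation}\label{weak}
\iint\big(u\,\partial_t\psi+f_i(u)\,\partial_x\psi\big)\,dx\,dt
+\int u_0\,\psi(\cdot,0)\,dx=0\qquad\text{for all }\psi\in\Dd(\R\times[0,T)),
\end{equation}
and if the inequality
\begin{equation}\label{ent}
\iint\big(|u-v|\,\partial_t\psi+F_i(u,v)\,\partial_x\psi\big)\,dx\,dt
+\int|u_0-v|\,\psi(\cdot,0)\,dx\ge0
\end{equation}
holds in the following two cases:
\begin{enumerate}
\item[(a)] $v$ is a constant in $[0,1]$ and $\psi\in\Dd^+(\Om_i\times[0,T))$, $i=1,2$;
\item[(b)] $v=\kappa$ and $\psi\in\Dd^+(\R\times[0,T))$.
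\end{enumerate}
\end{definition}

Uniqueness is known \cite{BKT09,AKR11}, and \cite{Can10} takes it from the
literature. We recall the argument, to show that \eqref{H1}--\eqref{H2} suffice.
It rests on two standard facts about functions satisfying (a), which are used
nowhere else in this paper.
\begin{itemize}
\item (Kru\v{z}kov \cite{Kru70}.) Two such functions $u,v$ with the same datum
satisfy
\begin{equation}\label{kru}
\iint\big(|u-v|\,\partial_t\psi+F_i(u,v)\,\partial_x\psi\big)\,dx\,dt\ge0
\qquad\text{for all }\psi\in\Dd^+(\Om_i\times[0,T)).
\end{equation}
\item (Panov \cite{Pan07}; see \cite[Section 2]{AKR11} for this form.) Since $f_i$
is continuous and constant on no interval, such a function has a strong trace
$u_i\in L^\infty(0,T)$:
\[
\lim_{\delta\to0}\frac1\delta\int_0^T\!\!\int_{\Om_i\cap(-\delta,\delta)}
|u(x,t)-u_i(t)|\,dx\,dt=0 .
\]
\end{itemize}

\begin{proposition}[uniqueness]\label{prop:uniq}
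Each datum has at most one optimal entropy solution.
\end{proposition}

\begin{proof}
Let $u,v$ be two of them. Test functions $\theta(t)(1-|x|/\delta)^+$ in
\eqref{weak} and in (b) give, for a.e.\ $t$,
\[
f_1(u_1)=f_2(u_2)=:p\ge m,\qquad F_1(u_1,\kappa_1)\ge F_2(u_2,\kappa_2),
\]
and likewise for $v$, with a flux $p'\ge m$. We claim that
$F_1(u_1,v_1)\ge F_2(u_2,v_2)$. Both sides vanish if $p=p'$, so by symmetry let
$p>p'$. By \eqref{H2}, $f_i\le p'$ between $v_i$ and $b_i$. Hence $u_i$ is not
between them, $\sign(u_i-v_i)=\sign(u_i-b_i)$, and
\[
F_1(u_1,v_1)-F_2(u_2,v_2)=(p-p')\big[\sign(u_1-b_1)-\sign(u_2-b_2)\big].
\]
The same formula with $\kappa$ and $m$ in place of $v$ and $p'$ shows that the
bracket is nonnegative. This proves the claim.

Now use $\psi\min(1,|x|/\delta)$ in \eqref{kru} and let $\delta\to0$. By the claim,
\eqref{kru} extends to all $\psi\in\Dd^+(\R\times[0,T))$, and by density to
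$\psi=(T-t)e^{-Lt-|x|}$. For this function $\partial_t\psi+L|\partial_x\psi|<0$,
so $u=v$.
\end{proof}

\subsection{capillary pressure almost constant in each rock}

Let $\pi_i^\eps(u)=P_i+\eps u$ with $P_1<P_2$, and from now on let
$0<\eps<\min(1,P_2-P_1)$. The equation becomes
\begin{equation}\label{Pe}
\partial_tu+\partial_xJ(u)=0,\qquad J(u)=f_i(u)-\eps\,\partial_x\varphi_i(u).
\end{equation}
Complete $\pi_i^\eps$ to a maximal monotone graph by vertical half-lines at $0$
and $1$. The interface law of \cite{CGP09,Can10} asks that the two graphs share a
value at the traces $u_1=u(0^-,t)$ and $u_2=u(0^+,t)$. Since $P_1+\eps<P_2$, it reads
\begin{equation}\label{law}
u_1=1\quad\text{or}\quad u_2=0 .
\end{equation}

\begin{definition}[bounded flux solution]\label{def:bf}
A function $u\in C([0,T];L^1_\loc(\R))$ with values in $[0,1]$ is a bounded flux
solution if $\partial_x\varphi_i(u)\in L^\infty(\OT)$ for $i=1,2$, if \eqref{Pe}
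holds in $\Dd'(\R\times(0,T))$, and if \eqref{law} holds for a.e.\ $t$.
\end{definition}

For a.e.\ $t$ the function $\varphi_i(u(\cdot,t))$ is Lipschitz on $\Om_i$, so
$u(\cdot,t)$ is continuous up to $0^\pm$ and the traces are ordinary limits. We
study any family of bounded flux solutions $\ue$ such that
\begin{equation}\label{data}
\ue_0:=\ue(\cdot,0)\longrightarrow u_0\quad\text{in }L^1_\loc(\R)\text{ as }\eps\to0 .
\end{equation}
No bound on $J(\ue)$ uniform in $\eps$ is assumed. The family in
\cite[Theorem 3.4]{Can10} is of this kind: its data converge a.e., and its members
belong by definition to $C([0,T];L^1(\R))$ and satisfy the conditions above. The
goal is to show that $\ue$ tends to the optimal entropy solution.

\subsection{earlier proofs}

We keep the outline of \cite{Can10}: prove strong compactness, compare $\ue$ with a
steady solution, and conclude by uniqueness. Most of that paper is spent on the
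first step. It uses a maximum principle for the flux, a strictly parabolic
regularization, $BV$ estimates for all the entropy fluxes (derived formally, for
specially smoothed $BV$ data), and a variant of Helly's theorem. A second
approximation then leads from $BV$ data to bounded data.

The closest later work is that of Andreianov and Canc\`es \cite{AC13}, who treat
general capillary pressure curves within the theory of \cite{AKR11}. Our
comparison with it is one of method; we have not compared the texts line by line.
The other routes to strong convergence that we know for such interface problems
each need an additional tool.
\begin{itemize}
\item Local $BV$ estimates \cite{BGKT08} start from a $BV$ bound in time, so they
need regular data and a density argument.
\item Compensated compactness and $H$-measures \cite{Pan10} need genuine
nonlinearity. For linear viscosity, Mitrovi\'c \cite{Mit26} removes this
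restriction by combining Panov's compactness theorem with $BV$ data and Young
measures.
\item The measure-valued argument of \cite{AKR11} needs an entropy solution
constructed beforehand by another approximation.
\item Guerra and Shen \cite{GS19}, for linear viscosity, go through resolvent
equations and the theorems of Crandall--Liggett and Brezis--Pazy.
\end{itemize}

Here compactness comes from the energy identity, a time average and Rellich's
theorem (Proposition \ref{prop:comp}). This step is the contribution of the paper.
The idea of looking for compactness in a monotone function of $u$ is Temple's
singular mapping \cite{Tem82}, and \cite{Can10} uses the related function
$\int_0^u(z-b_i)f_i'(z)\,dz$. The averaging is in the spirit of the Aubin--Lions
lemma.

The other ingredients are known, and we prove them so that nothing is left to a
citation. Lemma \ref{lem:id} is the chain rule of Alt and Luckhaus \cite{AL83}.
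Lemma \ref{lem:loc} is due to Carrillo \cite{Car99}. Proposition \ref{prop:kato},
which \cite{Can10} states without proof, goes back to \cite{CGP09,Can09}. Time
translations and the steady profile of Lemma \ref{lem:steady} both appear in
\cite{Can10}.

\subsection{plan of the paper}

Section \ref{sec:par} proves an entropy identity and a comparison principle for
\eqref{Pe}, deduces equicontinuity in time, and builds one steady solution.
Section \ref{sec:lim} proves compactness and the main result, Theorem \ref{thm:main}.

\section{The problems with capillarity}\label{sec:par}

\subsection{an entropy identity}

A \emph{local solution} is a function $u:\OT\to[0,1]$ which has
$\partial_x\varphi_i(u)$ bounded and solves \eqref{Pe} in $\Dd'(\OT)$. Constants
are local solutions. We write $U=\varphi_i(u)$ and $V=\varphi_i(v)$.

\begin{lemma}\label{lem:id}
Let $S\in C^1(\R)$ be nondecreasing, let $k\in[0,1]$, and set
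\[
\eta(u)=\int_k^uS(\varphi_i(z))\,dz,\qquad
\Phi(u)=\int_k^uS(\varphi_i(z))f_i'(z)\,dz .
\]
Every local solution satisfies
\begin{equation}\label{id}
\partial_t\eta(u)+\partial_x\big(\Phi(u)-\eps S(U)\partial_xU\big)
=-\eps S'(U)(\partial_xU)^2\quad\text{in }\Dd'(\OT).
\end{equation}
\end{lemma}

\begin{proof}
Write $J=J(u)$. By \eqref{Pe}, $u(t+h)-u(t)=-\partial_x\int_t^{t+h}J\,ds$. Since
$\eta$ is convex, for $\psi\in\Dd^+(\OT)$ and small $h$ of either sign,
\[
\iint\big[\eta(u(t+h))-\eta(u(t))\big]\psi
\ge\iint\big[u(t+h)-u(t)\big]S(U)\psi
=\iint\Big(\int_t^{t+h}J\,ds\Big)\partial_x\big(S(U)\psi\big).
\]
Divide by $h$ and let $h\to0^+$, then $h\to0^-$. The two inequalities obtained are
opposite, so
\[
\partial_t\eta(u)+\partial_x\big(S(U)J\big)=J\,\partial_xS(U).
\]
By integration by parts, $S(U)f_i(u)-\Phi(u)$ is a $C^1$ function of $U$ with
derivative $f_i(\varphi_i^{-1}(U))S'(U)$. Hence
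$f_i(u)\,\partial_xS(U)=\partial_x\big(S(U)f_i(u)-\Phi(u)\big)$, and \eqref{id} follows.
\end{proof}

\subsection{the comparison principle}

\begin{lemma}\label{lem:loc}
Two local solutions $u,v$ satisfy, in $\Dd'(\OT)$,
\begin{equation}\label{kato}
\partial_t|u-v|+\partial_xQ\le0,\qquad\text{where }\ Q=F_i(u,v)-\eps\,\partial_x|U-V| .
\end{equation}
\end{lemma}

\begin{proof}
Take $u=u(x,t)$, $v=v(y,s)$ and $A(\xi)=\sqrt{\xi^2+\alpha^2}$ with $\alpha>0$.
Apply \eqref{id} to $u$ with $k=v$ and $S=A'(\cdot-V)$, and to $v$ with $k=u$ and
$S=A'(\cdot-U)$. Add the results. With $A$ and $A''$ evaluated at $U-V$, we have
$\partial_x\partial_yA=-A''\,\partial_xU\,\partial_yV$. So the terms containing
$\eps$, moved to the right-hand side, are $\eps$ times
\begin{align*}
(\partial_x^2+\partial_y^2)A-A''\big[(\partial_xU)^2+(\partial_yV)^2\big]
&=(\partial_x+\partial_y)^2A-A''(\partial_xU-\partial_yV)^2\\
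&\le(\partial_x+\partial_y)^2A .
\end{align*}
Let $\alpha\to0$. As $\varphi_i$ is strictly increasing, both entropies $\eta$ tend
boundedly to $|u-v|$, and both fluxes $\Phi$ to $F_i(u,v)$. Therefore
\[
(\partial_t+\partial_s)|u-v|+(\partial_x+\partial_y)F_i(u,v)
\le\eps(\partial_x+\partial_y)^2|U-V| .
\]
Test with $\psi(x,t)\rho_n(x-y,t-s)$, where $\rho_n$ is a mollifier. All
derivatives fall on $\psi$, and $n\to\infty$ gives \eqref{kato}.
\end{proof}

\begin{proposition}[comparison across the interface]\label{prop:kato}
For two bounded flux solutions $u,v$, inequality \eqref{kato} holds in
$\Dd'(\R\times(0,T))$. Moreover, with $\|g\|=\int_\R|g(x)|e^{-|x|}dx$,
\begin{equation}\label{contr}
\|u(t)-v(t)\|\le e^{2Lt}\,\|u(0)-v(0)\|\qquad\text{for }0\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
Put $[g]_\delta(t)=\frac1\delta\int_0^\delta\big(g(x,t)-g(-x,t)\big)dx$. Let
$\psi\in\Dd^+(\R\times(0,T))$ and use $\psi\min(1,|x|/\delta)$ in Lemma
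\ref{lem:loc}. Since $Q$ is bounded,
\[
\iint\big(|u-v|\,\partial_t\psi+Q\,\partial_x\psi\big)
+\int_0^T\psi(0,t)[Q]_\delta\,dt\ge-O(\delta).
\]
It suffices to show that the last integral has a nonpositive upper limit as
$\delta\to0$.

The pairs allowed by \eqref{law} form a totally ordered subset of $[0,1]^2$, so
$u_1-v_1$ and $u_2-v_2$ never have opposite signs. Thus
$\sigma(t)=\sign(u_1-v_1+u_2-v_2)$ satisfies $\sigma(u_i-v_i)=|u_i-v_i|$ for both
$i$. Write
\[
Q=\sigma G+E-\eps\,\partial_xZ,\qquad
\begin{cases}
G=J(u)-J(v),\\
E=F_i(u,v)-\sigma\,\big(f_i(u)-f_i(v)\big),\\
Z=|U-V|-\sigma\,(U-V).
\end{cases}
\]
For a.e.\ $t$, both $E$ and $Z$ tend to $0$ as $x\to0^\pm$, and $Z\ge0$. Hence
$[E]_\delta\to0$ boundedly a.e., and
\[
[\partial_xZ]_\delta=\frac{Z(\delta,t)+Z(-\delta,t)}{\delta}\ge0 .
\]
Testing $\partial_t(u-v)+\partial_xG=0$ with $\theta(t)(1-|x|/\delta)^+$ shows that
$[G]_\delta\to0$ in $\Dd'(0,T)$. As $G$ is bounded, this convergence is weak-$\star$
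in $L^\infty(0,T)$, so $\int\psi(0,t)\sigma[G]_\delta\,dt\to0$. The first assertion
follows.

By density we may now test \eqref{kato} in space with $e^{-|x|}$. Integrating by
parts on each half-line,
\[
\frac{d}{dt}\|u-v\|\le L\|u-v\|
+\eps\Big(\|U-V\|-|U-V|(0^-,t)-|U-V|(0^+,t)\Big)\le2L\|u-v\| .
\]
Gronwall's lemma gives \eqref{contr}.
\end{proof}

\subsection{equicontinuity in time}

\begin{lemma}\label{lem:time}
Under \eqref{data}, the modulus
$\omega(\eps,h)=\sup_{|t-s|\le h}\|\ue(t)-\ue(s)\|$ tends to $0$ as $(\eps,h)\to(0,0)$.
\end{lemma}

\begin{proof}
A time translate of $\ue$ is a bounded flux solution on a shorter interval, so
\eqref{contr} gives
\[
\|\ue(t+h)-\ue(t)\|\le e^{2LT}\|\ue(h)-\ue_0\| .
\]
It is therefore enough to prove that $\|u^{\eps_n}(h_n)-u_0\|\to0$ whenever
$\eps_n\to0$ and $h_n\to0$. For $k\in[0,1]$ and $\theta\in\Dd^+(\Om_i)$, Lemma
\ref{lem:loc} with $v=k$ yields
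\[
\int|\ue(h)-k|\,\theta\,dx\le\int|\ue_0-k|\,\theta\,dx+Lh\int\big(|\theta'|+|\theta''|\big)dx .
\]
Let $D\ge0$ be a weak-$\star$ cluster point of $|u^{\eps_n}(h_n)-u_0|$ in
$L^\infty(\R)$. By the triangle inequality, $D\le2|u_0-k|$ almost everywhere. This
holds for all rational $k\in[0,1]$ at once, so $D=0$.
\end{proof}

\subsection{one steady solution}

\begin{lemma}\label{lem:steady}
There are time-independent bounded flux solutions $\kappa^\eps$ with
$\kappa^\eps(x)\to\kappa(x)$ for every $x\ne0$.
\end{lemma}

\begin{proof}
The continuous function $g_i=f_i\circ\varphi_i^{-1}-m$ depends on one variable, and
$W'=g_i(W)$ is solved by quadrature. If a solution reaches a zero of $g_i$, we
continue it as a constant.

Suppose that $\kappa_2=b_2$. Then $g_2$ is positive on $[0,\varphi_2(b_2))$ and
vanishes at $\varphi_2(b_2)$. So $W'=g_2(W)$ has a solution on $[0,\infty)$ with
$W(0)=0$ and $W(+\infty)=\varphi_2(b_2)$. Take $\kappa^\eps=\kappa_1$ on $\Om_1$ and
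$\kappa^\eps=\varphi_2^{-1}(W(x/\eps))$ on $\Om_2$.

Otherwise $\kappa_1=b_1$. Then $g_1$ is positive on $(\varphi_1(b_1),\varphi_1(1)]$
and vanishes at $\varphi_1(b_1)$. So $W'=g_1(W)$ has a solution on $(-\infty,0]$ with
$W(0)=\varphi_1(1)$ and $W(-\infty)=\varphi_1(b_1)$. Take
$\kappa^\eps=\varphi_1^{-1}(W(x/\eps))$ on $\Om_1$ and $\kappa^\eps=\kappa_2$ on $\Om_2$.

In both cases $J(\kappa^\eps)=m$ on both sides, and the traces, $(\kappa_1,0)$ or
$(1,\kappa_2)$, satisfy \eqref{law}.
\end{proof}

\section{Passage to the limit}\label{sec:lim}

\subsection{strong compactness}

\begin{proposition}\label{prop:comp}
Under \eqref{data}, every sequence $\eps_n\to0$ has a subsequence along which
$u^{\eps_n}$ converges a.e.\ in $\R\times(0,T)$.
\end{proposition}

\begin{proof}
Fix $i$ and apply Lemma \ref{lem:id} with $k=b_i$ and $S(\xi)=\xi-\varphi_i(b_i)$.
The flux
\[
\Phi(u)=\int_{b_i}^u\big(\varphi_i(z)-\varphi_i(b_i)\big)f_i'(z)\,dz
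\]
is Lipschitz. It is also \emph{strictly increasing}, because by \eqref{H2} the two
factors of the integrand change sign together at $b_i$. Identity \eqref{id} is the
energy identity
\begin{equation}\label{energy}
\partial_t\eta(\ue)+\partial_x\big(\Phi(\ue)-r^\eps\big)=-\mu^\eps,\qquad
\mu^\eps=\eps(\partial_xU^\eps)^2,\quad r^\eps=\tfrac\eps2\,\partial_x\big(S(U^\eps)^2\big).
\end{equation}
For $\psi\in\Dd^+(\OT)$ it gives
\[
\iint\mu^\eps\psi=\iint\Big(\eta(\ue)\,\partial_t\psi+\Phi(\ue)\,\partial_x\psi
+\tfrac\eps2S(U^\eps)^2\,\partial_x^2\psi\Big).
\]
So $\mu^\eps$ is bounded in $L^1_\loc(\OT)$. Since $|r^\eps|^2\le L^2\eps\mu^\eps$,
it follows that $r^\eps\to0$ in $L^2_\loc(\OT)$.

Let $R$ be an open rectangle with compact closure in $\OT$. For small $h>0$ put
\[
M_hg=\frac1h\int_t^{t+h}g(x,s)\,ds,\qquad D_hg=\frac{g(x,t+h)-g(x,t)}h,\qquad
Y^\eps_h=M_h\big(\Phi(\ue)-r^\eps\big).
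\]
By the definition of $M_h$ and by \eqref{energy},
\[
\partial_tY^\eps_h=D_h\big(\Phi(\ue)-r^\eps\big),\qquad
\partial_xY^\eps_h=-D_h\eta(\ue)-M_h\mu^\eps .
\]
For fixed $h$, the family $(Y^\eps_h)_\eps$ is thus bounded in $W^{1,1}(R)$, and by
Rellich's theorem it is relatively compact in $L^1(R)$. On the other hand, with a
constant $c$ independent of $\eps$ and $h$,
\[
\|\Phi(\ue)-Y^\eps_h\|_{L^1(R)}\le c\,\omega(\eps,h)+\|M_hr^\eps\|_{L^1(R)} .
\]
Given $\gamma>0$, Lemma \ref{lem:time} provides an $h$ for which the right-hand side
is less than $\gamma$ for all small $\eps$. So, apart from finitely many terms, the
sequence $\Phi(u^{\eps_n})$ lies within $\gamma$ of a compact set. It is therefore
totally bounded in $L^1(R)$.

A diagonal extraction over countably many rectangles, for $i=1,2$, makes
$\Phi(u^{\eps_n})$ converge almost everywhere. As $\Phi^{-1}$ is continuous,
$u^{\eps_n}$ converges almost everywhere too.
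\end{proof}

\subsection{identification of the limit}

\begin{theorem}[main result]\label{thm:main}
Assume \eqref{H1}, \eqref{H2} and $P_1<P_2$. Let $u_0\in L^\infty(\R)$ with
$0\le u_0\le1$, and let $\ue$ be bounded flux solutions whose initial data tend to
$u_0$ in $L^1_\loc(\R)$. Then there is exactly one optimal entropy solution $u$ with
datum $u_0$, and
\[
\ue\longrightarrow u\quad\text{in }L^p_\loc(\R\times[0,T])\text{ as }\eps\to0,
\qquad\text{for every }p\in[1,\infty).
\]
\end{theorem}

\begin{proof}
Let $u$ be the a.e.\ limit of a subsequence given by Proposition \ref{prop:comp}.
The functions $\ue$ satisfy
\begin{itemize}
\item equation \eqref{Pe} on $\R\times(0,T)$;
\item inequality \eqref{kato} on $\OT$ with $v$ constant, by Lemma \ref{lem:loc};
\item inequality \eqref{kato} on $\R\times(0,T)$ with $v=\kappa^\eps$, by
Proposition \ref{prop:kato} and Lemma \ref{lem:steady}.
\end{itemize}
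By continuity in time, these relations may be tested with functions $\psi$ that do
not vanish at $t=0$, which adds the usual initial terms. In each of them the
capillary term has the form $\eps\sum_i\iint_{\OT}\partial_xg\,\partial_x\psi$ with
$|g|\le L$. One integration by parts on each half-line shows that it is $O(\eps)$.
All other terms converge by \eqref{data} and dominated convergence. The three
relations give \eqref{weak}, (a) and (b) respectively, so $u$ is an optimal entropy
solution with datum $u_0$.

By Proposition \ref{prop:uniq}, $u$ is the only one, and in particular it does not
depend on the subsequence. Since $0\le\ue\le1$, the whole family converges to $u$ in
$L^p_\loc(\R\times[0,T])$ for every finite $p$.
\end{proof}

\end{document}
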